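\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\io}{\int_\Omega}
\newcommand{\Hd}{(H^1)'}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Optimal Growth Rates for the Delayed Blow-Up\\ in Chemotaxis with Local Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast solutions of the chemotaxis model with local sensing and exponential motility can grow. Burger, Lauren\c cot and Trescases constructed global weak solutions for which both the decrease of the entropy and the growth of the squared $\Hd$-norm of the density are at most linear in time. For the same initial data we obtain the optimal orders. The entropy decreases at most like $\log t$ in every dimension. The squared $\Hd$-norm grows at most like $\log t$ in dimension two, and at most like $t/\log t$ in higher dimensions.

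The logarithmic rates are attained by radial solutions of low entropy, for which we find the exact leading terms and show that the whole mass collapses to a point. The rate $t/\log t$ is attained by a sequence of solutions containing many small droplets.
\end{abstract}

\section{Introduction}

This paper is concerned with the speed of the infinite-time blow-up in the chemotaxis system
\begin{subequations}\label{sys}
\begin{align}
\pa_t u&=\Delta(e^{-v}u) &&\text{in }(0,\infty)\times\Omega,\label{equ}\\
\pa_t v&=\epsilon\Delta v-\beta v+u &&\text{in }(0,\infty)\times\Omega,\\
\pa_\nu(e^{-v}u)&=\pa_\nu v=0 &&\text{on }(0,\infty)\times\pa\Omega,
\end{align}
\end{subequations}
with nonnegative initial data $(u_0,v_0)$. The domain $\Omega\subset\R^d$, $d\ge2$, is smooth and bounded, and $\epsilon,\beta>0$. Cells with density $u$ secrete a signal with concentration $v$, and jump without bias at a rate that depends only on the signal at their position. The mass $m=\io u$ is conserved, and the entropy
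\[
\cE(u,v)=\io\Big(\frac\epsilon2|\na v|^2+\frac\beta2v^2-uv+u\log u-u+1\Big)dx
\]
is dissipated at the rate $\cD=4\io|\na\sqrt{e^{-v}u}|^2dx+\io|\pa_tv|^2dx$.

For the minimal Keller--Segel model the same functional can tend to $-\infty$ in finite time. Burger, Lauren\c cot and Trescases \cite[Theorem 1.3]{BLT} showed that this does not happen for \eqref{sys}. They obtained global weak solutions in every dimension with
\begin{equation}\label{old}
\|u(t)-m\|_{\Hd}^2\le\|u_0-m\|_{\Hd}^2+2m^2t,\qquad -\cE(u(t),v(t))+\int_0^t\cD\,ds\le C(1+t).
\end{equation}
These estimates use only $e^{-v}\le1$. We exploit the fact that cells are nearly immobile where $v$ is large, and replace both estimates by optimal ones.

\subsection{Main results}

\paragraph{Notations.} As in \cite{BLT}, we normalize $|\Omega|=1$, write $\bar f$ for the mean of $f$, and denote by $K$ the inverse of the Neumann operator $-\Delta$ on functions of mean zero. We use the norm $\|u-m\|_{\Hd}=\|\na K(u-m)\|_2$ and set $\rho=e^{-v}u$. Weak-strong solutions are understood in the sense of \cite{BLT}. Thus, locally in time, $u\in L^\infty(L^1\cap\Hd)$, $v\in L^\infty(H^1)\cap H^1(L^2)$ and $\rho\in L^2(L^2)$, the first equation holds in the form $K\pa_tu=\bar\rho-\rho$, and the second holds in $L^2(L^2)$. The initial data are those of \cite{BLT}:
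\begin{equation}\label{data}
u_0,v_0\ge0,\qquad \io u_0=m>0,\qquad \io u_0\log\frac{u_0}m+\|u_0-m\|_{\Hd}+\|v_0\|_{H^1}\le M.
\end{equation}

\begin{thm}[Growth of global solutions]\label{T1}
For all data satisfying \eqref{data} there is a global nonnegative weak-strong solution of \eqref{sys} such that, for all $t\ge0$,
\begin{equation}\label{T1a}
\cE(u(t),v(t))\ge-6m\log(1+t)-C,\qquad \int_0^t\cD\,ds\le6m\log(1+t)+C,
\end{equation}
and
\begin{equation}\label{T1b}
\|u(t)-m\|_{\Hd}^2+\|v(t)\|_{H^1}^2+\io u(t)\log u(t)\le
\begin{cases}C\log(2+t),&d=2,\\[1mm] C\,\dfrac{1+t}{\log(2+t)},&d\ge3.\end{cases}
\end{equation}
If $d=2$, then also $\|v(t)\|_\infty\le C\log(2+t)$ for $t\ge1$. The constant $C$ depends only on $\Omega,\epsilon,\beta,m,M$. Every classical solution with data satisfying \eqref{data} obeys the same estimates.
\end{thm}

The next result shows that none of the logarithmic bounds can be improved in order. We put
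\[
\kappa=4\pi\epsilon\quad\text{if }d=2,\qquad \kappa=0\quad\text{if }d\ge3 .
\]

\begin{thm}[Exact rates, radial solutions]\label{T2}
Let $\Omega$ be a ball centred at the origin and let $m>2\kappa$. There is $E_*=E_*(d,\epsilon,\beta,m)$ such that every radial classical solution of mass $m$ whose entropy is less than $-E_*$ at some time satisfies, as $t\to\infty$,
\[
u(t)\stackrel{*}{\rightharpoonup}m\delta_0,\qquad
\cE(u(t),v(t))\sim-\frac{m(m-2\kappa)}{2(m-\kappa)}\log t,\qquad
\|u(t)-m\|_{\Hd}^2\sim\frac{\epsilon m^2}{m-\kappa}\log t .
\]
If $d=2$, then also $\|v(t)\|_\infty\sim\frac m{m-\kappa}\log t$.
\end{thm}

Such solutions exist for every $m>2\kappa$. Indeed, take a radial bump $u_0$ of mass $m$ and $v_0=(\beta-\epsilon\Delta)^{-1}u_0$. The entropy tends to $-\infty$ as the bump is rescaled towards the origin.

In view of Theorem \ref{T2}, one might expect \eqref{T1b} to hold with $\log(2+t)$ in all dimensions. This is false, and the weaker rate is the right one.

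\begin{thm}[Optimality of $t/\log t$]\label{T3}
Let $d\ge3$ and let $m>0$ be sufficiently small, depending on $\Omega,\epsilon,\beta$. There are $c>0$, times $T_n\to\infty$, and smooth positive data $(u_{0,n},v_{0,n})$ of mass $m$ with
\[
\io u_{0,n}\log\frac{u_{0,n}}m+\|u_{0,n}-m\|_{\Hd}+\Big\|v_{0,n}-\frac m\beta\Big\|_{H^1}\longrightarrow0,
\]
whose classical solutions satisfy $\|u_n(T_n)-m\|_{\Hd}^2\ge c\,T_n/\log T_n$.
\end{thm}

\subsection{Literature on System \eqref{sys}}

The critical mass in dimension two was found by Jin and Wang \cite{JW} and by Fujie and Jiang \cite{FJ}. Global classical solutions were obtained in \cite{FJ} for $d=2$, and by Fujie and Senba \cite{FS} and Jiang, Lauren\c cot and Zhang \cite{JLZ} in higher dimensions. Unbounded solutions are produced in \cite{JW,FJ,FS} from data of low entropy by a contradiction argument, which gives no rate. The weak theory has been extended to other motilities in \cite{DLTW}, and \cite{HTZ} contains a discrete version of \eqref{old} and a recent review. To our knowledge, no sublinear bound valid for all solutions, and no grow-up rate, was known.

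The closest work on the shape of the blow-up is due to Soga \cite{So}. He proved that unbounded radial solutions in a disc concentrate a mass of at least $8\pi$ along a sequence of times, and that they concentrate the whole mass if $m>8\pi$ and the entropy stays bounded. He asked whether the latter situation occurs. Remark \ref{R:soga} shows that it does not.

We borrow several tools. The auxiliary function $w$ and the comparison argument of Lemma \ref{L:vw} are due to Fujie and Jiang \cite{FJ}, with two-sided versions in \cite{JLZ}. Section \ref{S3} uses Hedberg's splitting of a potential by the maximal function \cite{He}, and Neumann cut-off functions in the spirit of \cite{NSS}. Barriers for the radial mass function go back to J\"ager and Luckhaus \cite{JL}, and Lemma \ref{L:stat} is a Pohozaev-type inequality related to that of Winkler \cite{Wi}. The size of the droplets in Theorem \ref{T3} is the critical one for perforated domains \cite{CM}.

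\subsection{Organization of the paper}

Section \ref{S2} collects the basic estimates. The entropy bound is proved in Section \ref{S3}, and the proof of Theorem \ref{T1} is completed in Section \ref{S4}. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{S5}. Section \ref{S6} lists what remains open.

\section{Structure of the model and \emph{a priori} estimates}\label{S2}

By \cite[Theorem 2.1]{FJ} and \cite[Theorem 1.1]{FS}, nonnegative data in $W^{1,\infty}(\Omega)$ with $m>0$ generate a unique global classical solution, which is positive for $t>0$. These theorems concern $\epsilon=\beta=1$ and any positive nonincreasing $C^3$ motility vanishing at infinity. Rescaling $t$, $x$ and $u$ brings \eqref{sys} to that form, with motility $e^{-v}/\epsilon$. Until Section \ref{S:limit} we consider such a solution, and constants depend only on $\Omega,\epsilon,\beta,m,M$.

\subsection{Basic estimates}

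\paragraph{Potentials.} Let $A=-\epsilon\Delta+\beta$ with Neumann conditions, let $\|\varphi\|_A^2=\io(\epsilon|\na\varphi|^2+\beta\varphi^2)$, and let $G$ be the kernel of $A^{-1}$. Put $g(r)=r^{2-d}$ for $d\ge3$ and $g(r)=1+|\log r|$ for $d=2$. We use the classical bounds
\begin{equation}\label{green}
C^{-1}g(|x-z|)\le G(x,z)\le Cg(|x-z|),\qquad|\na_xG(x,z)|\le\frac{CG(x,z)}{|x-z|},
\end{equation}
and the fact that the kernel of $K$ lies between $-C$ and $Cg$. In particular $A^{-1}$ maps $L^1$ into $L^q$ for some $q>1$, and into $L^2$ if $d=2$.

For $f\ge0$ set $\cH(f)=\io fA^{-1}f$ and $\cS(f)=\io f\log f$. If $\io f\le m$ and $Q>0$, Jensen's inequality gives
\begin{equation}\label{gibbs}
\io f\log Q\le\cS(f)+m\log\Big(1+\io Q\Big)+1 .
\end{equation}
We also fix a smooth concave function $\Phi_0$ with $\Phi_0(r)=r$ for $r\le0$ and $\Phi_0(r)=1/2$ for $r\ge1$. The truncation at height $k$ is $\Phi_k(r)=k+\Phi_0(r-k)$.

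\paragraph{Entropy and duality.} Define
\[
w=A^{-1}u,\qquad y=\frac1\epsilon K(u-m),\qquad \cN=\io uy=\frac1\epsilon\|u-m\|_{\Hd}^2,\qquad h(t)=\frac1\epsilon\int_0^t\bar\rho\,ds .
\]
Then $0<h'\le m/\epsilon$, and an eigenfunction expansion gives $c\,\cN\le\cH(u)\le\cN+m^2/\beta$. Completing the square, we find
\begin{equation}\label{split}
\cE(u,v)=\cS(u)-\tfrac12\cH(u)+\tfrac12\|v-w\|_A^2+1-m .
\end{equation}
Since $\frac d{dt}\cE=-\cD$, it follows that
\begin{equation}\label{SH}
\cS(u)+\tfrac12\|v-w\|_A^2\le\tfrac12\cH(u)+C .
\end{equation}
Equation \eqref{equ} yields
\begin{equation}\label{dual}
\epsilon\pa_ty=\bar\rho-\rho,\qquad \cN'=\frac2\epsilon\io u(\bar\rho-\rho),
\end{equation}
and we recover the linear bound of \cite{BLT},
\begin{equation}\label{lin}
\cH(u(t))+\io u(t)\log_+u(t)\le C(1+t).
\end{equation}

\subsection{Pointwise estimates}

Let $\Lambda_{s,t}=\frac\beta\epsilon\int_s^tA^{-1}\rho\ge0$. Applying $A^{-1}$ to \eqref{equ} gives $\epsilon\pa_tw=\beta A^{-1}\rho-\rho$, that is,
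\begin{equation}\label{weq}
w(t)-w(s)=\Lambda_{s,t}-\frac1\epsilon\int_s^t\rho .
\end{equation}

\begin{lemma}\label{L:vw}
We have $|v-w-e^{-tA}(v_0-w(0))|\le1/\epsilon$. Moreover, for $1\le s\le t$,
\begin{equation}\label{pt}
|v(t)-w(t)|\le C,\qquad w(t)\le w(s)+C(1+t-s).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ solve $(\pa_t+A)Z=\rho$ with $Z(0)=0$. Since
\[
(\pa_t+A)(1-e^{-v})=\rho+\epsilon e^{-v}|\na v|^2+\beta(1-e^{-v}-ve^{-v})\ge\rho,
\]
we have $0\le Z\le1$. From $(\pa_t+A)(v-w)=-\pa_tw$ we obtain
\[
v-w=e^{-tA}(v_0-w(0))+\epsilon^{-1}(Z-\beta A^{-1}Z).
\]
This proves the first assertion. The first part of \eqref{pt} follows because $e^{-tA}$ maps $L^2$ into $L^\infty$, uniformly for $t\ge1$. Finally,
$\epsilon\Lambda_{s,t}=\beta A^{-1}(Z(t)-Z(s))+\beta\int_s^tZ\le1+\beta(t-s)$.
\end{proof}

For a time horizon $T\ge2$ let $\cU=\int_1^Tu\,dt$, so that $\io\cU\le mT$. Wherever $e^w$ is large compared with $\cU$, the potential rises at the common rate $h'$.

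\begin{lemma}\label{L:rise}
There is $C_1$ such that, if $1\le s\le t\le T$ and $e^{w(s,x)}\ge C_1\cU(x)$, then
\[
w(t,x)\ge w(s,x)+h(t)-h(s)-CT^{1-2/d}.
\]
If $d=2$, then $|\Lambda_{s,t}-h(t)+h(s)|\le C$ in $\Omega$.
\end{lemma}

\begin{proof}
By \eqref{weq} and \eqref{pt}, $\pa_te^{w-\Lambda_{s,t}}\ge-C_1u/2$ for a suitable $C_1$. Hence $w(t,x)\ge w(s,x)+\Lambda_{s,t}(x)-\log2$.

The mean of $\Lambda_{s,t}$ is $h(t)-h(s)$, and \eqref{weq} gives $-\epsilon\Delta\Lambda_{s,t}=-\beta f$ with $f=w(t)-w(s)$. Therefore $\Lambda_{s,t}=h(t)-h(s)-\frac\beta\epsilon Kf$. If $d=2$, then $\|Kf\|_\infty\le C\|f\|_2\le C$. If $d\ge3$, then $Kf\le C\|f_+\|_\infty^{1-2/d}\|f\|_1^{2/d}\le CT^{1-2/d}$ by \eqref{pt}.
\end{proof}

\section{Logarithmic lower bound for the entropy}\label{S3}

The following inequality is the core of the paper.

\begin{prop}\label{P:key}
For $T\ge1$ and every measurable $f$ with $0\le f\le u(T)$,
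\[
\tfrac12\cH(f)\le\cS(f)+6m\log T+C .
\]
\end{prop}

The idea is as follows. A ball of radius $r$ on which $w\ge2\log(T/r)$ exchanges almost no mass with its surroundings up to time $T$; we call it frozen. To each point we attach a ball with $\log r^{-2}\approx\log f$, and we order the points by the time at which this ball freezes. Half of $\cH(f)$ is the interaction of each point with the earlier ones. The earlier mass is already in place at the freezing time, so its potential is at most $\log f+O(\log T)$.

The proof uses only \eqref{lin}, \eqref{pt} and the weak form of \eqref{equ}. By \eqref{lin} we may assume that $T$ is large.

\subsection{Frozen balls}

For each small dyadic $r$, choose a maximal $r/16$-separated set $\{x_j\}\subset\bar\Omega$. Consider the balls $B=B(x_j,r)\cap\Omega$, with radius $r_B=r$ and core $B'=B(x_j,r/16)\cap\Omega$. For each $r$ the cores cover $\Omega$ and the balls have bounded overlap. There are functions $\chi_B\in C^2(\bar\Omega)$ with
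\[
\mathbf 1_{B'}\le\chi_B\le\mathbf 1_B\ \text{ in }\Omega,\qquad \pa_\nu\chi_B=0,\qquad|\Delta\chi_B|\le Cr_B^{-2}.
\]
To construct them, let $\zeta$ be a smooth cut-off equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$, and let $\mathrm d$ be the distance to $\pa\Omega$. The map $\Pi=\mathrm{id}-\mathrm d\,\zeta(8\mathrm d/r)\na\mathrm d$ moves points by at most $r/16$, is constant along normals near $\pa\Omega$, and satisfies $|D\Pi|+r|D^2\Pi|\le C$. Take $\chi_B=\zeta(|\Pi-x_j|/r)$.

Define the freezing level and the freezing time of $B$ by
\[
\ell_B=2\log(T/r_B),\qquad \tau_B=\sup\Big(\{1\}\cup\big\{t\in[1,T]:\ \inf_Bw(t)\le\ell_B\big\}\Big).
\]
By \eqref{pt},
\begin{equation}\label{attau}
\inf_Bw(\tau_B)\le\ell_B+C\qquad\text{if }\tau_B>1 .
\end{equation}

\begin{lemma}\label{L:frozen}
Let $x\in\Omega$ and $t\in[1,T]$. Let $Y$ be the union of the cores of all balls $B$ with $\tau_B\le t$ and $\operatorname{dist}(x,B)\ge r_B$. Then
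\[
\int_YG(x,z)u(T,z)\,dz\le(1+C/T)\,w(t,x)+C .
\]
\end{lemma}

\begin{proof}
By monotone convergence it suffices to treat a finite family $\mathcal F$ of such balls. Write $G=G(x,\cdot)$ and set
\[
\Theta=2\sum_{B\in\mathcal F}\Big(\sup_BG\Big)\chi_B,\qquad \psi=F(G,\Theta),\qquad F(a,b)=a\,\Phi_{1/2}(b/a).
\]
The function $\psi$ vanishes near $x$, belongs to $C^2(\bar\Omega)$, and satisfies $\pa_\nu\psi=0$ and $0\le\psi\le G$. It equals $G$ on the cores of the balls in $\mathcal F$.

The function $F$ is concave, its two partial derivatives lie in $[0,1]$, and $\pa_aF(a,0)=0$. Moreover $\Delta G=\beta G/\epsilon$ away from $x$, and $\sup_BG\le C\inf_BG$ by \eqref{green}. Hence
\[
\Delta\psi\le\frac\beta\epsilon G\,\mathbf 1_{\{\Theta>0\}}+|\Delta\Theta|\le CG\sum_{B\in\mathcal F}r_B^{-2}\mathbf 1_B .
\]
The radii are dyadic and the overlap is bounded at each scale. So at each point the last sum is at most a constant times its largest term, which is at most $T^{-2}e^{w(s)}$ for every $s\in(t,T]$. With \eqref{pt} this gives $\rho(s)\Delta\psi\le CT^{-2}Gu(s)$. Testing \eqref{equ} with $\psi$, we get
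\[
\io\psi u(T)\le w(t,x)+CT^{-2}\int_t^Tw(s,x)\,ds,
\]
and we conclude by \eqref{pt}.
\end{proof}

\subsection{Ordering by the freezing time}

\begin{proof}[Proof of Proposition \ref{P:key}]
Let $Q$ be one plus the Hardy--Littlewood maximal function of $f\mathbf 1_\Omega$, and put $r(x)=(TQ(x))^{-1/2}$. The $L\log L$ maximal inequality and \eqref{lin} give $\io Q\le CT$. Hence, by \eqref{gibbs},
\begin{equation}\label{logQ}
\io f\log Q\le\cS(f)+m\log T+C\le CT .
\end{equation}
Summing over dyadic annuli,
\[
\int_{|x-z|<r(x)}G(x,z)f(z)\,dz\le Cr(x)^2(1+|\log r(x)|)Q(x)\le\frac CT\big(1+\log(TQ(x))\big).
\]
By \eqref{logQ} and symmetry, the pairs with $|x-z|<\max\{r(x),r(z)\}$ therefore contribute at most $C$ to $\cH(f)$. We call the other pairs distant.

For almost every $x$ choose, measurably, a ball $B(x)$ whose core contains $x$ and whose radius lies in $(r(x)/2T,\,r(x)/T]$. Set $\tau(x)=\tau_{B(x)}$, and note that
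\begin{equation}\label{ellB}
0\le\ell_{B(x)}\le\log Q(x)+5\log T+\log4 .
\end{equation}
Let $I(x)$ be the integral of $G(x,z)f(z)$ over those $z$ for which $(x,z)$ is distant and $\tau(z)\le\tau(x)$. By symmetry,
\begin{equation}\label{half}
\tfrac12\cH(f)\le\io fI+C .
\end{equation}

If $(x,z)$ is distant and $x'\in B(x)$, then $|x-x'|\le2|x-z|/T$. Hence $G(x,z)\le(1+C/T)G(x',z)$ by \eqref{green}, and $\operatorname{dist}(x',B(z))\ge r_{B(z)}$. Lemma \ref{L:frozen}, applied at the point $x'$ and the time $\tau(x)$, gives
\begin{equation}\label{Ibound}
I(x)\le(1+C/T)\,w(\tau(x),x')+C\qquad\text{for all }x'\in B(x).
\end{equation}
Where $\tau>1$ we take the infimum over $x'$. By \eqref{attau}, \eqref{ellB} and \eqref{logQ},
\[
\int_{\{\tau>1\}}fI\le(1+C/T)\io f\,\ell_{B(x)}\,dx+C\le\cS(f)+6m\log T+C .
\]

It remains to consider $f_1=f\mathbf 1_{\{\tau=1\}}$. By the definition of $I$, we have $\io f_1I\le\cH(f_1)\le\io f_1I+C$. Taking $x'=x$ in \eqref{Ibound} and using the Cauchy--Schwarz inequality, we obtain
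\[
\io f_1I\le C\io f_1w(1)+C\le C\,\cH(f_1)^{1/2}\cH(u(1))^{1/2}+C .
\]
Thus $\io f_1I\le C$, and the result follows from \eqref{half}.
\end{proof}

With $f=u(T)$, Proposition \ref{P:key} and \eqref{split} prove \eqref{T1a} for classical solutions.

\section{Growth of the dual norm}\label{S4}

By \eqref{SH}, it suffices to prove \eqref{T1b} for $\cN$. Throughout, $T$ is large and
\[
S(s)=\{x\in\Omega:\ e^{w(s,x)}\ge C_1\cU(x)\},\qquad s\in[1,T].
\]

\subsection{Spatial dimension two}

\begin{prop}\label{P:2d}
If $d=2$, then $\|w(t)\|_\infty\le C\log(2+t)$ for $t\ge1$. Consequently the same bound holds for $\|v(t)\|_\infty$ and $\cN(t)$.
\end{prop}

\begin{proof}
By \eqref{green}, $\io e^{cG(x,\cdot)}\le C$ for some $c>0$. So \eqref{gibbs} with $Q=e^{cG(x,\cdot)}$ gives $\|w\|_\infty\le C(1+\cS(u))$, which settles bounded times. Next, \eqref{gibbs} with $Q=e^w$ and \eqref{SH} bound $\cH(u)$ and $\cS(u)$ by $C(1+\log\io e^w)$. Therefore
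\[
\|w\|_\infty\le C\Big(1+\log\io e^w\Big).
\]
If $\io e^{w(T)}\le C_1mT+1$, we are done. Otherwise let $s$ be the first time in $[1,T]$ at which $\io e^w\ge C_1mT+1$. Then $\|w(s)\|_\infty\le C\log T$.

The integral of $e^{w(s)}$ over the complement of $S=S(s)$ is at most $C_1mT$. Hence $\int_Se^{w(s)}\ge1$ and $|S|\ge T^{-C}$. By Lemma \ref{L:rise} and \eqref{green},
\[
h(T)-h(s)-C\le\frac1{|S|}\int_Sw(T)\le C\log\frac e{|S|}\le C\log T .
\]
It follows that $w(T)\le w(s)+\Lambda_{s,T}\le C\log T$.
\end{proof}

\subsection{Higher spatial dimensions}

Let $d\ge3$, and set $R(s)=h(T)-h(s)$ and $\ell_0=4mT/(\epsilon\log T)$. Then
\begin{equation}\label{Rell}
0\le R(s)/\ell_0\le\tfrac14\log T .
\end{equation}
We first show that the mass outside $S(s)$ has little energy.

\begin{lemma}\label{L:active}
For $s\in[1,T]$, the function $f_a=u(s)\mathbf 1_{\Omega\setminus S(s)}$ satisfies $\cH(f_a)\le C\log T$.
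\end{lemma}

\begin{proof}
Let $f=u(s)-f_a$. We have the identity
\[
\tfrac12\cH(f_a)=\tfrac12\cH(f)+\io f_aw(s)-\tfrac12\cH(u(s)).
\]
By Proposition \ref{P:key}, the first term on the right is at most $\cS(f)+C\log T$. By \eqref{gibbs} with $Q=C_1\cU$, the second is at most $\cS(f_a)+C\log T$. Since $\cS(f)+\cS(f_a)=\cS(u(s))$, the claim follows from \eqref{SH}.
\end{proof}

Next, mass in $S(s)$ with density at most $e^\ell$ generates a trap whose mass grows at the relative rate $h'/\ell$. It must therefore be small at time $s$.

\begin{lemma}\label{L:growth}
For $s\in[1,T]$ and $\ell\in[\ell_0,2\ell_0]$,
\[
\mathcal M:=\int_{S(s)\cap\{u(s)\le e^\ell\}}u(s)\le Ce^{-R(s)/\ell}.
\]
\end{lemma}

\begin{proof}
Put $k=\ell+\log^4T$ and $\sigma=T/\log^2T$. In view of \eqref{Rell}, we may assume $\mathcal M\ge1/T$ and $R(s)\ge2k$. Define times $t_j\le T$ by
\[
h(t_j)=h(s)+2k+j\sigma,\qquad 0\le j\le j_*=\lfloor(R(s)-2k)/\sigma\rfloor\le C\log^2T .
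\]
We use the domination principle: if $f\ge0$ and $A^{-1}f\le w$ on $\{f>0\}$, then $A^{-1}f\le w$ in $\Omega$. To see this, test $A(A^{-1}f-w)\le f$ with $(A^{-1}f-w)_+$.

We construct by induction functions $0\le f_j\le T^je^\ell$ such that $W_j=A^{-1}f_j$ satisfies
\begin{equation}\label{ind}
W_j\le w(t_j)\ \text{ in }\Omega,\qquad w(t_j)\ge k\ \text{ on }\{f_j>0\},\qquad \io f_j\ge\Big(1+\frac\sigma\ell-T^{-c}\Big)^j\mathcal M,
\end{equation}
where $c>0$ depends only on $d$. The first inequality implies $\io f_j\le m$.

Let $f_0$ be the restriction of $u(s)$ to the set defining $\mathcal M$. On that set Lemma \ref{L:rise} gives $w(t_0)\ge w(s)+k\ge W_0+k$. So \eqref{ind} holds for $j=0$.

Given $f_j$, consider
\[
\tilde f=A\Phi_k(W_j)=\Phi_k'f_j+\beta(\Phi_k-W_j\Phi_k')-\epsilon\Phi_k''|\na W_j|^2\ge0 .
\]
It vanishes outside $\{f_j>0\}\cup\{W_j>k\}$, so $w(t_j)\ge k$ on $\{\tilde f>0\}$. By \eqref{green}, $|\na W_j|\le C\|f_j\|_\infty r+CW_j/r$ for all $r>0$. Hence $|\na W_j|^2\le C\|f_j\|_\infty W_j$ and $\tilde f\le CkT^je^\ell$. The $L^1$--$L^q$ bound for $A^{-1}$ gives
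\[
\io\tilde f=\beta\io\Phi_k(W_j)\ge\io f_j-\beta k^{1-q}\|W_j\|_q^q\ge(1-Ck^{1-q})\io f_j .
\]
The set $Z=\{C_1\cU>e^k\}$ has measure at most $CTe^{-k}$, so
\[
\int_Z\tilde f\le CT^{j_*+2}e^{-\log^4T}\le T^{-2}\le T^{-1}\io f_j .
\]
On $\{\tilde f>0\}\setminus Z$, Lemma \ref{L:rise} applies from time $t_j$ and gives $w(t_{j+1})\ge k':=k+\sigma-CT^{1-2/d}$. Set
\[
f_{j+1}=\frac{k'}{k+1}\,\tilde f\,\mathbf 1_{\Omega\setminus Z}.
\]
Then $W_{j+1}\le k'$, and so $W_{j+1}\le w(t_{j+1})$ by domination. Since $k=o(T)$, and $k'/(k+1)$ differs from $1+\sigma/\ell$ by at most a negative power of $T$, the other requirements hold as well.

Finally, $\sigma/\ell\le C/\log T$. So \eqref{ind} with $j=j_*$ yields
\[
\log(m/\mathcal M)\ge j_*\sigma/\ell-Cj_*/\log^2T\ge R(s)/\ell-C .\qedhere
\]
\end{proof}

\begin{prop}\label{P:3d}
If $d\ge3$, then $\cN(T)\le CT/\log T$.
\end{prop}

\begin{proof}
We have $\bar\rho-\rho\le2\sqrt{\bar\rho}\,(\sqrt{\bar\rho}-\sqrt\rho)$, and Poincar\'e's inequality gives $\|\sqrt{\bar\rho}-\sqrt\rho\|_{H^1}^2\le C\cD$. By Lemma \ref{L:active}, $\io f_a(\bar\rho-\rho)\le C(\cD\log T)^{1/2}$. By \eqref{SH}, the mass of $u$ in $\{u>e^\ell\}$ is at most $(\cN/2+C)/\ell$. Hence \eqref{dual} and Lemma \ref{L:growth} give, for $s\in[1,T]$ and every $\ell\in[\ell_0,2\ell_0]$,
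\[
\cN'\le h'\Big(\frac\cN\ell+Ce^{-R/\ell}\Big)+C(\cD\log T)^{1/2}.
\]
Here the term $Ch'/\ell$ has been absorbed by means of \eqref{Rell}.

We let $\ell$ depend on $R=R(s)$ through $1/\ell(R)=1/\ell_0-2/(R+4\ell_0)$. Then
\[
\int_0^R\frac{dR'}{\ell(R')}=\frac R{\ell_0}-2\log\Big(1+\frac R{4\ell_0}\Big),\qquad \frac R{\ell(R)}\ge\frac R{\ell_0}-2 .
\]
Gronwall's lemma, \eqref{Rell} and \eqref{T1a} yield
\[
\cN(T)\le T^{1/4}\big(\cN(1)+C\sqrt T\log T\big)+C\int_0^\infty\Big(1+\frac R{4\ell_0}\Big)^{-2}dR\le C\ell_0 .\qedhere
\]
\end{proof}

\subsection{Passage to weak solutions}\label{S:limit}

\begin{proof}[Proof of Theorem \ref{T1}]
The theorem is now proved for classical solutions. For general data, consider the classical solutions starting from $(e^{\Delta/n}u_0,e^{\Delta/n}v_0)$, where $e^{t\Delta}$ is the Neumann heat semigroup. These data satisfy \eqref{data} with the same $M$.

The solutions obey \eqref{T1a} and \eqref{T1b} uniformly in $n$, and $\int_0^T\io\rho_n^2\le C(1+T)$ by \eqref{dual}. These are the bounds used in the compactness argument of \cite[Section 3.3]{BLT}. That argument gives a subsequence converging to a global weak-strong solution, with $v_n\to v$ and $w_n\to w$ in $C([0,T];L^2)$, and $\rho_n\rightharpoonup\rho$ in $L^2((0,T)\times\Omega)$. The bound on $\int\cD$, the estimate \eqref{T1b} and the bound on $\|v\|_\infty$ pass to the limit by weak lower semicontinuity.

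For the lower bound on $\cE$ we apply Proposition \ref{P:key} to the limit itself. It satisfies \eqref{lin}, the weak form of \eqref{equ}, and \eqref{pt} almost everywhere. For the representative $w(t,x)=\io G(x,\cdot)u(t)$, the second inequality in \eqref{pt} holds at every point, since by \eqref{green} this representative is the limit of its averages over small balls. So the proof in Section \ref{S3} applies unchanged, and \eqref{split} concludes.
\end{proof}

\section{Optimality of the rates}\label{S5}

\subsection{Radial solutions}

We work under the assumptions of Theorem \ref{T2}, for times $t\ge t_*\ge2$ so large that $|v-w|\le2/\epsilon$ (Lemma \ref{L:vw}). Constants $c,C$ now depend only on $d,\epsilon,\beta,m$ and on the small parameters introduced below. Constants $C'$, and the meaning of ``large $t$'', may also depend on the solution.

Let $r_0$ be the radius of $\Omega$, let $r=|x|$, and let $\sigma_d=|\mathbb S^{d-1}|$. We use the variable $\xi\in[0,\infty)$ and the weight $J$ defined by
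\[
\xi=\int_r^{r_0}\frac{ds}{\epsilon\sigma_ds^{d-1}},\qquad J=\epsilon\sigma_d^2r^{2d-2},
\]
so that $dx=J\,d\xi$ on radial functions. Set
\[
\mu=\int_{B_r}u,\qquad p=-\mu_\xi=Ju,\qquad V=v+\log J,\qquad W=w+\log J .
\]
Then $|V-W|\le C$, and
\begin{equation}\label{mu}
\rho=pe^{-V},\qquad\epsilon\mu_t=-\rho_\xi=e^{-V}(\mu_{\xi\xi}-V_\xi\mu_\xi),\qquad\int_0^\infty\frac{\rho_\xi^2}\rho\,d\xi\le\epsilon\cD .
\end{equation}
We have $w_\xi=\mu-\beta\int_{B_r}w$ and $v_\xi=\mu-\int_{B_r}(\beta v+\pa_tv)$. Also $-(\log J)_\xi=(2d-2)\epsilon\sigma_dr^{d-2}$ decreases to $\kappa$. Hence there is a bounded function $\omega(\xi)$ decreasing to $0$, depending only on $d,\epsilon,\beta,m$, such that
\begin{equation}\label{slopes}
\begin{gathered}
-\omega\le w_\xi-\mu\le0,\qquad-\omega\le W_\xi-(\mu-\kappa)\le0,\\
-\omega-(|B_r|\cD)^{1/2}\le V_\xi-(\mu-\kappa)\le(|B_r|\cD)^{1/2}.
\end{gathered}
\end{equation}
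At $\xi=0$ the functions $w$, $V$ and $W$ are bounded by $C$. A direct computation and \eqref{green} give
\begin{equation}\label{Nmu}
\cN=\int_0^\infty(\mu-m|B_r|)^2d\xi=\int_0^\infty\mu^2d\xi+O(1),\qquad w(\xi')\ge c\,\xi\mu(\xi)\quad\text{for }\xi'\ge\xi .
\end{equation}

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $a>0$ put $F_a(t)=\int p\,\chi(\xi-a)\,d\xi$. By \eqref{mu} and \eqref{slopes},
\begin{equation}\label{Fa}
\mu(t,a+1)\le F_a(t)\le\mu(t,a),\qquad|F_a'(t)|\le Ce^{-W(t,a)} .
\end{equation}
A first consequence is the tail bound
\begin{equation}\label{tail}
\mu(t,\xi)\le C'\,\frac{\log(t\xi)}\xi,\qquad\xi\ge2,\ t\ge t_* .
\end{equation}
For $d=2$ it follows from \eqref{Nmu} and Proposition \ref{P:2d}. For $d\ge3$, fix $T\ge t_*$ and $a\ge1$. At any time when $F_a\ge C\log(Ta)/a$ with $C$ large, \eqref{Nmu} gives $W(a)\ge\log(Ta)$, and so $F_a'\le C/(Ta)$. Since $F_a(t_*)\le C'/a$, we obtain \eqref{tail} at $t=T$.

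\begin{lemma}\label{L:stat}
Let $\xi_1=\log^3t$. If $E_*$ is large enough, then for large $t$ we have $\rho(t,\cdot)\le C\xi_1\cD(t)$ on $[0,\xi_1]$.
\end{lemma}

\begin{proof}
Let $\cW=\max_{[0,2\xi_1]}W\ge-C$. We first show that $\cW$ is large. By \eqref{tail}, $\int_{\xi_1}^\infty\mu^2\to0$ as $t\to\infty$. Since $W_\xi\le\mu$, this gives $\int pW\le m\cW+1$. Jensen's inequality with the weight $(1+\xi)^{-2}$ gives
\[
\int p\log p\ge-C-2\int\frac\mu{1+\xi}\ge-C-C\,\cH(u)^{1/2}.
\]
As $\cS(u)-\cH(u)=\int p(\log p-W)$, we infer from \eqref{split} that $\cE\ge-m\cW-C$. Thus $\cW\ge(E_*-C)/m$.

On some interval of length one in $[0,2\xi_1+1]$ we have $V\ge\cW-C$. So $\rho\le Ce^{-\cW}$ at some point of it, and the last estimate in \eqref{mu} yields
\begin{equation}\label{rhoW}
\rho\le C(e^{-\cW}+\xi_1\cD)\qquad\text{on }[0,2\xi_1].
\end{equation}
This proves the lemma unless $\xi_1\cD$ is smaller than a constant of our choice. In that case fix a small $\eta$ and a large $a$. If $E_*$ is large enough, \eqref{rhoW} and $V\le m\xi+C$ give $\mu(2a)\ge m-\eta$.

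Let $\phi$ be piecewise linear, equal to $0$ outside $[a,2\xi_1]$ and to $1$ on $[2a,\xi_1]$. Multiply $p_\xi-pV_\xi=e^V\rho_\xi$ by $\phi$ and integrate. By \eqref{mu} and \eqref{slopes},
\[
\int\phi'\Big(\frac{\mu^2}2-\kappa\mu\Big)d\xi\le\frac ma+\frac m{\xi_1}+m\omega(a)+m\cD^{1/2}+C(\cD e^{\cW})^{1/2}.
\]
Since $\mu(\xi_1)\to0$, the left-hand side is at least $m(m-2\kappa)/4>0$ for small $\eta$ and large $t$. The first four terms on the right are small. Hence $e^{-\cW}\le C\cD$, and \eqref{rhoW} concludes.
\end{proof}

The next lemma shows that, once concentrated, the mass keeps moving inwards.

\begin{lemma}\label{L:barrier}
For each small $\eta>0$ there are $c_1,c_2,c_3,C_2>0$ with the following property. Let $t_0\ge t_*$ and $X_0\ge C_2$, and define $X$ by
$e^{(m-\kappa)X(t)}=e^{(m-\kappa)X_0}+c_1(t-t_0)$. If
\[
\mu(t_0,X_0+C_2)\ge m-\eta/2\qquad\text{and}\qquad\int_{t_0}^\infty e^{-c_2X}\cD\,dt\le c_3,
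\]
then $\mu(t,X(t)-C_2)\ge m-3\eta$ for all $t\ge t_0$.
\end{lemma}

\begin{proof}
Let $b=\kappa+4\eta$ and $c_2=m-\kappa-5\eta$. Define $\Theta(s)=b-c_2\tanh(c_2s/2)$ and $P=-\Theta'$. Then $P'=P(\Theta-b)$, and $P(s)$ is comparable to $e^{-c_2|s|}$. The function $\Theta$ decreases from $m-\eta$ to $2\kappa-m+9\eta<0$. We take $C_2$ so large that $\Theta(C_2)<0$ and $\Theta(-C_2)\ge m-2\eta$.

Choose $\xi_0$ with $\omega\le\eta$ on $[\xi_0,\infty)$. Let $\psi=L(\xi_0+1-\xi)_+^L$, with $L$ so large that
\[
e^{-c_2X}\big(\psi''-(\kappa+\omega(0))|\psi'|\big)\ge\omega P(\xi-X)\mathbf 1_{[0,\xi_0]} .
\]
We compare $\mu$ with
\[
\underline\mu=\Theta(\xi-X)+e^{-c_2X}\psi-\delta(t),\qquad\delta(t)=C_3\int_{t_0}^te^{-c_2X}\cD\,ds,
\]
where $C_3$ is chosen below and $c_3=\eta/C_3$. Thus $\delta\le\eta$. After increasing $C_2$, we have $\underline\mu<\mu$ at $t=t_0$, at $\xi=0$, and for $\xi\ge X+C_2$.

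Suppose that there is a first contact point. There $\mu_\xi=\underline\mu_\xi$, $\mu_{\xi\xi}\ge\underline\mu_{\xi\xi}$ and $\mu\ge\Theta-\eta$. We use \eqref{mu}, \eqref{slopes}, the choice of $\psi$, and the bound $e^{-c_2X}|\psi'|\le CP$, and obtain
\[
\epsilon\mu_t\ge e^{-V}P\,(2\eta-C\cD^{1/2})\ge e^{-V}P\,(\eta-C\cD).
\]
At the contact time $\mu\ge\Theta(\cdot-X)-\eta$ everywhere, so \eqref{slopes} gives
\[
c_2\xi-C\le V\le(m-\kappa)X+C
\]
at the contact point. The upper bound shows that $\eta e^{-V}>\epsilon X'$ if $c_1$ is small. The lower bound shows that $e^{-V}P\le Ce^{-c_2X}$. For $C_3$ large we conclude that $\mu_t>X'P-\delta'\ge\underline\mu_t$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $X_*(t)=(m-\kappa)^{-1}\log t$. By \eqref{T1a}, every interval $[T/2,T]$ with $T$ large contains a time $t$ with $\cD(t)\le C't^{-1}\log t$. We call such times good. At good times, Lemma \ref{L:stat} gives
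\begin{equation}\label{good}
\rho\le C't^{-1}\log^4t\qquad\text{on }[0,\log^3t].
\end{equation}

\emph{Step 1: concentration.} Let $t_0$ be a large good time and $X_0=(2m)^{-1}\log t_0$. Since $p=\rho e^V$ and $V\le m\xi+C$, the first hypothesis of Lemma \ref{L:barrier} follows from \eqref{good}. The second follows from \eqref{T1a}, because $e^{-c_2X(t)}\le Ct^{-c}$. So for every $\eta>0$ there is $C$ such that
\begin{equation}\label{low}
\mu(t,X_*(t)-C)\ge m-\eta\qquad\text{for large }t .
\end{equation}
In particular $u(t)\stackrel*\rightharpoonup m\delta_0$.

\emph{Step 2: the mass in excess of $\kappa$ goes no further.} Fix a small $\theta>0$. Choose $t_1$ such that \eqref{low} holds for $t\ge t_1$ with $\eta=\theta^2/2$. Let $T$ be large and $a=(1+\theta)X_*(T)$. If $F_a(t)\ge\kappa+\theta$ at some $t\in[t_1,T]$, then \eqref{slopes} and \eqref{low} give
\[
W(t,a)\ge(m-\kappa-\eta)X_*(t)+\theta(a-X_*(t))-o(a)\ge\log t+c\log T .
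\]
By \eqref{Fa}, $F_a'(t)\le CT^{-c}/t$ at such times. Since $F_a(t_1)\to0$ as $T\to\infty$, we deduce that for large $T$
\begin{equation}\label{up}
\mu(t,a+1)\le\kappa+2\theta,\qquad t\in[t_1,T].
\end{equation}
If $d\ge3$, we use \eqref{up} on $[a+1,\theta^{-1}\log T]$ and \eqref{tail} beyond. This gives
\begin{equation}\label{mu2}
\int_0^\infty\mu(T)^2d\xi\le(m^2+C'\theta)X_*(T),
\end{equation}
with $C'$ independent of $\theta$.

\emph{Step 3: the remaining mass when $d=2$.} Take $\theta\le\kappa/8$. Let $b=3\kappa/4$, $\Psi(s)=b-b\tanh(bs/2)$ and $P=-\Psi'$, so that $P'=P(\Psi-b)$. On $[t_1,T]\times[a+1,\infty)$ we compare $\mu$ with $\Psi(\xi-Y(t))$. Here $Y$ is nondecreasing and $Y(t_1)=a+C$ is such that $\Psi(a+1-Y(t_1))>5\kappa/4$.

The strict inequality $\mu<\Psi(\cdot-Y)$ holds at $\xi=a+1$ by \eqref{up}. It holds at $t=t_1$ for large $T$, and also near $\xi=\infty$, because $\mu\le\|u\|_\infty e^{-\kappa\xi}$. At a first contact point, \eqref{mu} and \eqref{slopes} give
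\[
\epsilon\mu_t\le e^{-V}P\Big(-\frac\kappa4+(|B_r|\cD)^{1/2}\Big)<Ce^{-V}|B_r|P\cD\le Ce^{-v}P\cD\le Ct^{-c}P\cD .
\]
We have used that $J$ is a multiple of $|B_r|$, and then \eqref{Nmu} and \eqref{low}. So there is no contact if $\epsilon Y'=Ct^{-c}\cD$. With this choice $Y\le a+C'$ by \eqref{T1a}, and hence $\int_a^\infty\mu(T)\,d\xi\le C'$. This proves \eqref{mu2} for $d=2$, and also $\|w(T)\|_\infty\le ma+C'$.

\emph{Step 4: conclusion.} By \eqref{low} and \eqref{slopes},
\[
\cH(u)\ge\int w_\xi^2\,d\xi\ge(m^2-o(1))X_*,\qquad\|w\|_\infty\ge(m-o(1))X_* .
\]
Letting $\theta\to0$ in the upper bounds, we find $\cN\sim\cH(u)\sim m^2X_*$, and $\|v\|_\infty\sim mX_*$ if $d=2$.

Jensen's inequality and \eqref{low} give $\cS(u)\ge(\kappa m-o(1))X_*$. So, by \eqref{split},
\[
\cE\ge(\kappa m-m^2/2-o(1))X_* .
\]
Conversely, let $t$ be good. Then $\|v-w\|_A^2\le\cD/\beta$, since $A(w-v)=\pa_tv$. By \eqref{good},
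$\|\sqrt\rho\|_{H^1}^2\le C(\cD+\rho|_{\pa\Omega})\le C't^{-1}\log^4t$. Therefore
\[
\io u\log\rho\le2m\log\Big(\frac1m\io u\sqrt\rho\Big)\le m\log\big(C\cH(u)\|\sqrt\rho\|_{H^1}^2\big)\le-(m-o(1))\log t .
\]
Since $\cS(u)\le\io u\log\rho+\cH(u)+C$, we obtain
\[
\cE\le-m\log t+\tfrac12m^2X_*+o(\log t)=(\kappa m-m^2/2+o(1))X_* .
\]
As $\cE$ is nonincreasing, this extends from good times to all large times.
\end{proof}

\begin{rem}\label{R:soga}
Let $d=2$, $\epsilon=\beta=1$ and $m>8\pi$. Then Theorem \ref{T2} applies to every unbounded radial solution. Indeed, suppose that its entropy is bounded below. By \cite{So}, $u(t_k)\stackrel*\rightharpoonup m\delta_0$ along some sequence $t_k\to\infty$. Since $\int_{t_k}^\infty\cD\to0$, Lemma \ref{L:barrier} applies at $t_0=t_k$ and gives \eqref{low}. Hence $\cW\to\infty$, and a large $\cW$ is all that Lemma \ref{L:stat} needed from the hypothesis on the entropy. Steps 2--4 then give $\cE\to-\infty$, a contradiction.
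\end{rem}

\subsection{Solutions with many droplets}

\begin{proof}[Proof of Theorem \ref{T3}]
Constants are independent of $n$, and also of $m\le1$ until $m$ is fixed in Step 2.

\emph{Step 1: the data.} Divide a cube $Q_0\Subset\Omega$ into $n^d$ equal cubes with centres $x_i$, and let $\varrho(x)=\min_i|x-x_i|$. Put $r_n=n^{-d/(d-2)}$ and $\ell=-2\log r_n$. Define
\[
U=C_0+\frac1{\epsilon n^d}\sum_iK(\delta_{x_i}-1),
\]
with $C_0$ such that $U\ge0$. Then $\epsilon\Delta U=1$ away from the points $x_i$. Separating the nearest point from the others, whose contribution is a bounded Riemann sum, we find
\[
U=c\,(r_n/\varrho)^{d-2}+O(1),\qquad|\na U|\le C+Cr_n^{-1}(r_n/\varrho)^{d-1}.
\]
Thus $U\le C$ outside the set $\{\varrho<r_n\}$, which has measure $Ce^{-\ell}$. Moreover,
\begin{equation}\label{gradU}
|\na U|^2\le C\ell^{12}e^\ell\qquad\text{on }\{U\le2\ell^3\}.
\end{equation}
For $a,\lambda>0$ the function $\Phi_a(\lambda U)$ is smooth, and
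\begin{equation}\label{nu}
-\epsilon\Delta\Phi_a(\lambda U)=\nu_{a,\lambda}-\lambda\Phi_a'(\lambda U),\qquad\nu_{a,\lambda}=\epsilon\lambda^2|\Phi_a''(\lambda U)||\na U|^2 .
\end{equation}
Here $\nu_{a,\lambda}$ is supported in $\{a\le\lambda U\le a+1\}$, and its integral lies between $\lambda(1-C\lambda/a)$ and $\lambda$.

Let $k=\ell+14\log\ell$ and $\lambda_0=\ell^{-2}$. For large $n$ we take
\[
u_0=m-\epsilon\Delta\Phi_k(\lambda_0U)>0,\qquad v_0=A^{-1}u_0 .
\]
By \eqref{gradU} and \eqref{nu}, both $\|u_0-m\|_{\Hd}^2$ and $\io u_0\log(u_0/m)$ are $O(\lambda_0\ell)$. So the data converge as claimed.

Lemma \ref{L:vw} gives $|v-w|\le1/\epsilon$ for all $t\ge0$. We have $y\ge-Cm$, $\|y\|_1\le Cm$ and $w=y+m/\beta-\beta A^{-1}y$. In particular $v\le y+C$. Define
\[
\lambda_+=\lambda_0e^{h/\ell},\qquad\lambda_-=\lambda_0e^{h/(k+2)},
\]
and let $T\le\infty$ be the time at which $\lambda_+=m/4$. Fix balls $B_1\Subset B_2\Subset\Omega\setminus\bar Q_0$, and a smooth function $b\ge0$ supported in $B_1$ with $\io b=1$.

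\emph{Step 2: upper barrier.} Let $F=e^{\min\{mU,\ell\}}$, so that $F\le C+e^\ell\mathbf 1_{\{\varrho<r_n\}}$. Since $e^\ell r_n^2=e^\ell n^dr_n^d=1$, the function $K(F-\bar Fb)$ is uniformly bounded. Given a large $C_4$, the function
\[
\psi=\tfrac32+\epsilon^{-1}C_4m\,K(F-\bar Fb)
\]
therefore satisfies $1\le\psi\le2$ if $m$ is small. We claim that
\begin{equation}\label{super}
y<\lambda_+U+\psi\qquad\text{for }0\le t<T .
\end{equation}
This holds at $t=0$. Suppose that $(t_1,x_1)$ is a first contact point.

On $[0,t_1]\times B_2$ the functions $y$ and $v$ are bounded, and $\pa_ty-e^{-v}\Delta y=\epsilon^{-1}(\bar\rho-me^{-v})$. If $t_1\ge1$, the interior H\"older estimate of Krylov and Safonov \cite{KS} and $\|y\|_1\le Cm$ give $y(t_1)\le Cm^c$ on $B_1$. If $t_1<1$, then $y(t_1)\le\lambda_0U+m/\epsilon$. We now fix $m$ so small that $y(t_1)<1$ on $B_1$ in both cases. Then $x_1\notin B_1$.

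Both sides of \eqref{super} satisfy the Neumann condition. Hence their Laplacians are ordered at $x_1$, even if $x_1\in\pa\Omega$, and
\[
u=m-\epsilon\Delta y\ge m-\lambda_++C_4mF\ge C_4mF .
\]
If $\lambda_+U\le\ell$ at this point, then $e^v\le CF$. So $\rho>m\ge\bar\rho$ for $C_4$ large, and $\pa_ty<0$. If $\lambda_+U>\ell$, then $\pa_ty\le h'<\lambda_+'U$. Both cases contradict $\pa_ty\ge\lambda_+'U$, which proves \eqref{super}.

\emph{Step 3: the time $T$.} By \eqref{nu} and \eqref{super},
\[
\io u\,\Phi_a(U)=m\io\Phi_a(U)+\io y\,\big(\nu_{a,1}-\Phi_a'(U)\big)\le C+(a+1)\frac m4 .
\]
For a fixed large $a$, at least half of the mass therefore lies in $\{U<a\}$, where $v\le C$. Hence $c\le\bar\rho\le m$ on $[0,T)$. It follows that $T$ is finite. Since $h(T)=\ell\log(m\ell^2/4)$, we obtain
\begin{equation}\label{Tn}
c\,\ell\log\ell\le T\le C\ell\log\ell,\qquad\lambda_-(T)\to m/4\quad\text{as }n\to\infty .
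\end{equation}
Moreover $y\le y(0)+h\le\ell^2$ on $[0,T]$, and $y\le C$ outside a set of measure $Ce^{-\ell}$. So $\|y\|_d\le C$ and $\|A^{-1}y\|_\infty\le C$, which gives $v\ge y-C$.

\emph{Step 4: lower barrier.} We claim that, for a large constant $C_5$,
\[
y>\underline y:=\Phi_k(\lambda_-U)+\epsilon^{-1}mK(b-1)-C_5\qquad\text{on }[0,T].
\]
We choose $C_5$ so that this holds at $t=0$, and on $B_1$ at all times. At a first contact point, \eqref{nu} gives
\[
0<u\le m-\epsilon\Delta\underline y\le\nu_{k,\lambda_-}.
\]
Therefore $k\le\lambda_-U\le k+1$ there. Consequently $v\ge k-C$, and \eqref{gradU} gives $\rho\le C\ell^{12}e^{\ell-k}=C\ell^{-2}$. For large $n$ we get
\[
\pa_ty=h'\Big(1-\frac\rho{\bar\rho}\Big)\ge h'(1-C\ell^{-2})>h'\,\frac{k+1}{k+2}\ge\pa_t\underline y,
\]
a contradiction.

Finally, let $\Psi=\Phi_k(\lambda_-(T)U)$. By \eqref{nu}, \eqref{Tn} and the lower barrier,
\[
\epsilon\io\na y(T)\cdot\na\Psi\ge\frac m5(k-C)-C,\qquad\epsilon\|\na\Psi\|_2^2\le m(k+1).
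\]
Hence $\cN(T)=\epsilon\|\na y(T)\|_2^2\ge c\,\ell\ge c\,T/\log T$ by \eqref{Tn}.
\end{proof}

\section{Conclusion and outlook}\label{S6}

With local sensing, the entropy cannot decrease faster than $\log t$ in any dimension, and radial aggregates decrease it at exactly this speed. The $\Hd$-norm behaves differently. Among bounds that depend on the data only through \eqref{data}, the optimal order for its square is $\log t$ in the plane and $t/\log t$ in higher dimensions. The difference comes from droplets of vanishing total mass, which can trap the whole population only when $d\ge3$.

Two questions are left open. First, Theorem \ref{T3} uses a sequence of solutions. We do not know whether each fixed solution satisfies $\|u(t)-m\|_{\Hd}^2=O(\log t)$ when $d\ge3$, with a constant depending on finer properties of its data. By \eqref{Nmu} and \eqref{tail}, this is true for all radial classical solutions. Second, we have not optimized the coefficient $6m$ in \eqref{T1a}. Theorem \ref{T2} shows that it cannot be smaller than $m/2$ when $d\ge3$.

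\end{document}
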